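# A short proof of the limit theorems for U-processes under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_i)_{i\ge1}$ be a stationary standard Gaussian sequence whose covariance is regularly varying with index $-D$, $0<D<1$. For a symmetric function $G$, let $U_n(r)$ be the proportion of pairs $1\le i\ne j\le n$ such that $G(X_i,X_j)\le r$. Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen established a central and a non-central limit theorem for the process $U_n$. We give a short proof of both. It rests on a second moment bound that holds for all bounded kernels and follows from Mehler's formula. Random signs then make the bound uniform in $r$, at the cost of a logarithm. The non-central limit theorem turns out to need no regularity of $G$. For the central limit theorem, a weak form of one of the five original conditions is enough.

## 1. Introduction

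The usual way to study a $U$-statistic, going back to Hoeffding (1948), is to split it into a linear part and a degenerate remainder. Under independence or weak dependence the remainder is typically negligible; see Borovkova, Burton and Dehling (2001), who also treat $U$-processes. Under long-range dependence both parts may contribute to the limit. Dehling and Taqqu (1989, 1991) analyzed this situation by means of Hermite polynomials, and Hsing and Wu (2004) by means of martingales.

For $U$-processes of long-memory Gaussian sequences, the limit theory is due to Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen (2011), cited below as [LBMTR]. Later, Lévy-Leduc and Taqqu (2014) compared notions of Hermite rank for a single kernel. Dehling, Rooch and Wendler (2017) treated two-sample statistics whose kernels have summable Hermite coefficients or bounded variation. We know of no other proof of the two theorems of [LBMTR], and our aim is to give a short one.

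The process in question is
$$
U_n(r)=\frac1{n(n-1)}\sum_{1\le i\ne j\le n}h(X_i,X_j,r),\qquad h(x,y,r)=\mathbf 1_{\{G(x,y)\le r\}},\qquad r\in I .
$$
Here $G:\mathbb R^2\to\mathbb R$ is a symmetric Borel function and $I=[r_-,r_+]$ is a closed subinterval of $[-\infty,+\infty]$. The following assumption is in force throughout.

**(A1)** The sequence $(X_i)_{i\ge1}$ is stationary, centered and Gaussian. Its covariance $\rho$ satisfies $\rho(0)=1$ and $\rho(k)=k^{-D}L(k)$ for $k\ge1$, where $0<D<1$ and $L$ is slowly varying and eventually positive.

In [LBMTR], the increment of the remainder between $s$ and $t$ is shown to have a second moment of order $|t-s|$ times a negative power of $n$. A chaining lemma is then applied. The factor $|t-s|$ is where the regularity conditions enter. The estimate uses a smoothing of the kernel, the diagram formula, and a discussion of the relative positions of four indices.

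Our main observation is that this factor is not needed. The increments over the cells of a partition, added with arbitrary signs, form the remainder of a single kernel bounded by $1$. One bound for all such kernels therefore controls the sum of the squared increments (Lemma 6). That bound is easy to obtain (Lemma 5), since bounded kernels need no smoothing.

Several ingredients have earlier sources.

- Lemma 4 is a variant of the Gaussian moment bounds of Taqqu (1977) and Soulier (2001); see also Bardet and Surgailis (2013). The comparison of Gaussian densities follows Soulier's approach, and Mehler's formula takes the place of a series expansion.
- The orthogonalization of a pair of variables, used in Lemma 5, also appears in [LBMTR].
- Lemma 6 combines the Rademacher–Menshov dyadic argument [Kashin and Saakyan (1989)] with the monotone bracketing of Dehling and Taqqu (1989). The passage from bounded test functions to distribution functions, with a logarithmic loss, is familiar from the inequality of Erdős and Turán (1948).
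- Lemma 9 is known; see Taqqu (1975), Dobrushin and Major (1979), [LBMTR] and Bai and Taqqu (2013). We reprove it by the quadratic form method of Rosenblatt (1961).

No result of [LBMTR] is used. Apart from standard facts on Gaussian variables, weak convergence and regular variation, the proofs of the two theorems rely only on the Breuer–Major theorem.

Section 2 states the two theorems. Sections 3 and 4 briefly give their consequences for quantiles and for two examples. Section 5 contains the proofs.

## 2. Main results

We first set up the two decompositions of $U_n$. Let $\gamma_d$ be the standard Gaussian measure on $\mathbb R^d$. We write $\|\cdot\|$ for the norm of $L^2(\gamma_d)$, and $\|Y\|_2=(\mathbb EY^2)^{1/2}$ for a random variable $Y$. Put $h_r=h(\cdot,\cdot,r)$ and
$$
U(r)=\int h_r\,d\gamma_2,\qquad h_1(x,r)=\int h(x,y,r)\,\gamma_1(dy),\qquad
\mu_nf=\frac1{n(n-1)}\sum_{1\le i\ne j\le n}f(X_i,X_j).
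$$
Thus $U_n(r)=\mu_nh_r$. For a bounded symmetric Borel function $f$, let
$$
Pf(x,y)=\int f(x,z)\,\gamma_1(dz)+\int f(z,y)\,\gamma_1(dz)-\int f\,d\gamma_2 .
$$
The Hoeffding decomposition is $U_n-U=W_n+R_n$, where
$$
W_n(r)=\frac2n\sum_{i=1}^n\{h_1(X_i,r)-U(r)\},\qquad R_n(r)=\mu_n(h_r-Ph_r). \tag{1}
$$

Let $H_p$ be the monic Hermite polynomials, and set $\alpha_{p,q}(r)=\int h_r\,(H_p\otimes H_q)\,d\gamma_2$. These functions are bounded and càdlàg, and $\alpha_{p,q}=\alpha_{q,p}$. The *Hermite rank* $m$ of the class $\{h_r-U(r),\,r\in I\}$ is the least value of $p+q\ge1$ for which $\alpha_{p,q}$ does not vanish identically on $I$.

Let $P_m$ be the orthogonal projection of $L^2(\gamma_2)$ onto the polynomials of total degree at most $m$. The Hermite decomposition is $U_n-U=\widetilde W_n+\widetilde R_n$, where
$$
\widetilde W_n(r)=\sum_{1\le p+q\le m}\frac{\alpha_{p,q}(r)}{p!\,q!}\,\mu_n(H_p\otimes H_q),\qquad
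\widetilde R_n(r)=\mu_n(h_r-P_mh_r). \tag{2}
$$

Both remainders will be bounded in terms of
$$
\bar\rho_n(q)=\frac1n\sum_{|k|<n}|\rho(k)|^q\ \ge\ \frac1n .
$$
Since $L(k)=O(k^\delta)$ for every $\delta>0$, we have
$$
\bar\rho_n(q)=O(n^{-\beta})\quad\text{for every }\beta<\min(qD,1). \tag{3}
$$

The space $\mathcal D(I)$ of càdlàg functions on $I$ carries the uniform norm. Weak convergence in it is understood as in Chapter 18 of van der Vaart (1998).

**Theorem 1.** *Suppose that $m=2$ and $D>1/2$. Assume that there is a continuous nondecreasing function $\Lambda:I\to\mathbb R$ such that*
$$
\|h_1(X_1,t)-h_1(X_1,s)\|_2\le\Lambda(t)-\Lambda(s)\qquad\text{for all }s\le t\text{ in }I. \tag{4}
$$
*Then $\sqrt n\,(U_n-U)$ converges weakly in $\mathcal D(I)$ to a centered Gaussian process $W$ with continuous paths and covariance*
$$
\begin{aligned}
\mathbb E[W(s)W(t)]={}&4\operatorname{Cov}(h_1(X_1,s),h_1(X_1,t))\\
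&+4\sum_{\ell\ge1}\big\{\operatorname{Cov}(h_1(X_1,s),h_1(X_{\ell+1},t))+\operatorname{Cov}(h_1(X_1,t),h_1(X_{\ell+1},s))\big\}.
\end{aligned}\tag{5}
$$

*Proof.* Use the decomposition (1) and the lemmas of Section 5.2. By Lemma 7, $\sqrt n\,W_n$ converges weakly to $W$. By Lemma 8,
$$\big\|\sup_I\sqrt n\,|R_n|\big\|_2\le C\sqrt n\,\bar\rho_n(1)\log n .$$
The right side tends to $0$ by (3), since $D>1/2$. ∎

**Remark 1.** Theorem 1 of [LBMTR] takes $I$ compact in $\mathbb R$ and assumes five inequalities. The last of them is $|h_1(x,s)-h_1(x,t)|\le C|t-s|$, which gives (4) with $\Lambda(r)=Cr$. That theorem is therefore contained in Theorem 1, and its other four inequalities can be dropped. On an unbounded interval this choice of $\Lambda$ is not available, and (4) has to be checked directly, as in Section 4.2.

The limits for $D<1/m$ are expressed through the values at time $1$ of a fractional Brownian motion and of a Rosenblatt process, both driven by one standard Brownian motion $B$:
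$$
Z_{1,D}(1)=\int_{\mathbb R}\Big[\int_0^1(u-x)_+^{-(D+1)/2}du\Big]dB(x),
$$
$$
Z_{2,D}(1)=\int_{\mathbb R^2}'\Big[\int_0^1(u-x)_+^{-(D+1)/2}(u-y)_+^{-(D+1)/2}du\Big]dB(x)\,dB(y).
$$
The second expression is a double Wiener–Itô integral, defined for $D<1/2$. Let $k(D)=\mathrm B((1-D)/2,D)$, where $\mathrm B$ is the Beta function.

**Theorem 2.** *Suppose that $m\in\{1,2\}$ and $D<1/m$. Then $n^{mD/2}L(n)^{-m/2}(U_n-U)$ converges weakly in $\mathcal D(I)$ to*
$$
\big\{2\alpha_{1,0}(r)\,k(D)^{-1/2}Z_{1,D}(1);\ r\in I\big\}\qquad\text{if }m=1,
$$
*and to*
$$
\big\{k(D)^{-1}\big[\alpha_{1,1}(r)Z_{1,D}(1)^2+\alpha_{2,0}(r)Z_{2,D}(1)\big];\ r\in I\big\}\qquad\text{if }m=2 .
$$

The proof is in Section 5.4.

**Remark 2.** This is Theorem 2 of [LBMTR] without its three Lipschitz conditions. In particular, $U$ may have jumps, and $I$ may be all of $[-\infty,+\infty]$.

## 3. Empirical quantiles

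As in [LBMTR], the theorems pass to the quantiles $U_n^{-1}(u)=\inf\{r:U_n(r)\ge u\}$.

**Corollary 3.** *Under the assumptions of either theorem, let $a_n$ be the normalizing factor and $Z$ the limit process. Let $r_0$ be an interior point of $I$ with $U(r_0)=u$ and $U'(r_0)>0$. Then $a_n(U_n^{-1}(u)-r_0)$ converges in distribution to $-Z(r_0)/U'(r_0)$.*

*Proof.* The paths of $Z$ are continuous at $r_0$. In the case of Theorem 2 this follows from the Cauchy–Schwarz bound
$$|\alpha_{p,q}(r)-\alpha_{p,q}(r_0)|^2\le p!\,q!\,|U(r)-U(r_0)| .$$
Restrict the functions to a compact neighborhood of $r_0$. The quantile map is Hadamard differentiable at $U$, tangentially to the functions $z$ continuous at $r_0$, with derivative $-z(r_0)/U'(r_0)$. The delta method gives the result; see Lemma 21.3 and Theorem 20.8 of van der Vaart (1998). ∎

## 4. Applications

We revisit two examples of [LBMTR] to show what remains to be checked. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function.

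### 4.1. Hodges–Lehmann estimator

For $G(x,y)=(x+y)/2$ we have $U(r)=\Phi(\sqrt2r)$ and $\alpha_{1,0}(r)=-\varphi(\sqrt2r)/\sqrt2$. Hence $m=1$, and Theorem 2 applies on $[-\infty,+\infty]$ with nothing else to verify. Corollary 3 recovers the limit
$$
n^{D/2}L(n)^{-1/2}\,U_n^{-1}(1/2)\xrightarrow{d}k(D)^{-1/2}Z_{1,D}(1).
$$
Theorem 2 also covers rounded observations, $G(x,y)=(\lfloor x\rfloor+\lfloor y\rfloor)/2$, for which $U$ is a step function. Here too $m=1$, because $h_1(\cdot,r)$ is nonincreasing and not constant for finite $r$.

### 4.2. Sample correlation integral

Take $G(x,y)=|x-y|$ and $I=[0,+\infty]$. Then $\alpha_{1,0}=0$ and $\alpha_{2,0}(r)=-\alpha_{1,1}(r)=\varphi'(r/\sqrt2)$, so $m=2$. Theorem 2 applies when $D<1/2$.

Moreover, $h_1(x,r)=\Phi(x+r)-\Phi(x-r)$, so that
$$\|\partial_rh_1(X_1,r)\|_2\le2\|\varphi(X_1+r)\|_2\le e^{-r^2/6}.$$
Thus (4) holds with $\Lambda(r)=\int_0^re^{-u^2/6}du$, and Theorem 1 applies on the whole half-line when $D>1/2$.

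## 5. Proofs of Theorems 1 and 2

Throughout, $n\ge2$. The constants $C$ may depend on $\rho$, $m$ and $\Lambda$, but not on $n$, on the kernel $f$, or on indices of summation.

### 5.1. Lemmas common to both theorems

For $F\in L^2(\gamma_4)$, let $\mathcal S(F)$ be the set of multi-indices $(k_1,\dots,k_4)$ such that $F$ is not orthogonal to $H_{k_1}\otimes\dots\otimes H_{k_4}$.

**Lemma 4.** *Let $\xi$ be a centered Gaussian vector in $\mathbb R^4$ with unit variances. Let $v_1,\dots,v_4\in[0,1]$ satisfy $|\mathbb E\xi_a\xi_b|\le\frac16\sqrt{v_av_b}$ for $a\ne b$. Then, for $F\in L^2(\gamma_4)$,*
$$
|\mathbb EF(\xi)|\le\frac43\,\|F\|\sup_{k\in\mathcal S(F)}\ \prod_{a=1}^4v_a^{k_a/2}.
$$

*Proof.* Let $\Sigma$ be the matrix with unit diagonal and off-diagonal entries $\mathbb E\xi_a\xi_b/\sqrt{v_av_b}$, where $0/0=0$. These entries are at most $1/6$ in absolute value, so the eigenvalues of $\Sigma$ are $1+\delta_j$ with $|\delta_j|\le1/2$. Let $\psi$ be the density of $\mathcal N(0,\Sigma)$ with respect to $\gamma_4$. Diagonalizing $\Sigma$ gives
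$$
\|\psi\|^2=\prod_{j=1}^4(1-\delta_j^2)^{-1/2}\le(4/3)^2 .
$$

Take independent vectors $\eta\sim\mathcal N(0,\Sigma)$ and $\zeta\sim\gamma_4$. Comparing covariances shows that $\xi$ has the law of $(\sqrt{v_a}\,\eta_a+\sqrt{1-v_a}\,\zeta_a)_{a\le4}$. Hence
$$
\mathbb EF(\xi)=\int MF\cdot\psi\,d\gamma_4,\qquad\text{where } MF(z)=\mathbb EF\big((\sqrt{v_a}\,z_a+\sqrt{1-v_a}\,\zeta_a)_{a\le4}\big).
$$
The operator $M$ is a contraction of $L^2(\gamma_4)$. By Mehler's formula, it multiplies $H_{k_1}\otimes\dots\otimes H_{k_4}$ by $\prod_av_a^{k_a/2}$. The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma 5.** *For every symmetric Borel function $f$ on $\mathbb R^2$ with $|f|\le1$,*
$$
\text{(a)}\quad\|\mu_n(f-P_mf)\|_2\le C\,\bar\rho_n(m+1)^{1/2},\qquad\qquad
\text{(b)}\quad\|\mu_n(f-Pf)\|_2\le C\,\bar\rho_n(1).
$$

*Proof.* Let $J$ be $f-P_mf$ in case (a) and $f-Pf$ in case (b). For $\mathbf i=(i_1,\dots,i_4)\in\{1,\dots,n\}^4$, put $\xi_a=X_{i_a}$ and
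$$\Delta(\mathbf i)=\mathbb E[J(\xi_1,\xi_2)J(\xi_3,\xi_4)].$$
Expanding the square gives
$$
\|\mu_nJ\|_2^2\le\frac4{n^4}\sum_{\mathbf i}|\Delta(\mathbf i)|. \tag{6}
$$
In both cases $|J(x,y)|\le C(1+|x|+|y|)^m$. Therefore $\|J\otimes J\|\le C$ and $|\Delta(\mathbf i)|\le C$.

For each of the six pairs $e=\{a,b\}\subset\{1,2,3,4\}$, set $\rho_e=|\rho(i_a-i_b)|$. Let $\theta\ge\theta'$ be the two largest of these six numbers, counted with multiplicity.

(a) The function $J$ is orthogonal to the polynomials of degree at most $m$. So every $k\in\mathcal S(J\otimes J)$ has $k_1+\dots+k_4\ge2m+2$. If $\theta\le1/6$, Lemma 4 with all $v_a=6\theta$ gives
$$
|\Delta(\mathbf i)|\le C\theta^{m+1}\le C\sum_e\rho_e^{m+1}.
$$
If $\theta>1/6$, the same bound follows from $|\Delta(\mathbf i)|\le C$. The average of $\rho_e^{m+1}$ over $\mathbf i$ is at most $\bar\rho_n(m+1)$, so (6) yields (a).

(b) Now $|J|\le4$, and
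$$
\int J(x,y)\,\gamma_1(dy)=\int J(y,x)\,\gamma_1(dy)=0\quad\text{for every }x. \tag{7}
$$
It is enough to prove that
$$
|\Delta(\mathbf i)|\le C\theta\theta'. \tag{8}
$$
Indeed, $\theta\theta'\le\sum_{e\ne e'}\rho_e\rho_{e'}$. When $e\neq e'$, the pair $e'$ has an element outside $e$. Summing over the corresponding index first, we see that the average of $\rho_e\rho_{e'}$ is at most $\bar\rho_n(1)^2$. Then (6) yields (b).

To prove (8), let $\{a,b\}$ be a pair at which $\theta$ is attained, and let $c,d$ be the two other labels.

*Case $\theta\le1/6$.* By (7), every $k\in\mathcal S(J\otimes J)$ has all four entries at least $1$. Lemma 4 with $v_a=v_b=6\theta$ and $v_c=v_d=6\theta'$ gives (8).

*Case $\theta>1/6$.* It suffices to show $|\Delta(\mathbf i)|\le C\theta'$. Note first that $\rho_*=\sup_{k\ge1}|\rho(k)|<1$. This holds because $\rho$ tends to $0$, while $|\rho(k)|=1$ would force $|\rho(jk)|=1$ for all $j$.

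Let $\tau=\mathbb E\xi_a\xi_b$, and write
$$\xi_b=\tau\xi_a+\sqrt{1-\tau^2}\,\eta .$$
If $i_a\ne i_b$, then $|\tau|\le\rho_*$ and this equation defines $\eta$. If $i_a=i_b$, then $\tau=1$, and we take for $\eta$ a standard Gaussian variable independent of $\xi$. In either case $\xi'=(\xi_a,\eta,\xi_c,\xi_d)$ is Gaussian with unit variances, and $\mathbb E\xi_a\eta=0$. All correlations of $\xi'$ are at most $\kappa\theta'$ in absolute value, where $\kappa=2/\sqrt{1-\rho_*^2}$.

Substituting for $\xi_b$, we get $J(\xi_1,\xi_2)J(\xi_3,\xi_4)=F(\xi')$ with $|F|\le16$. Each of the last two arguments of $F$ occurs only once in this product. By (7), integrating $F$ in either of them gives $0$, so $k_3,k_4\ge1$ on $\mathcal S(F)$.

If $6\kappa\theta'\le1$, Lemma 4 with all four parameters equal to $6\kappa\theta'$ gives $|\Delta(\mathbf i)|\le C\theta'$. Otherwise this bound follows from $|\Delta(\mathbf i)|\le16$. ∎

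The next lemma turns such bounds into uniform ones. For a nondecreasing function $\Lambda$ on $I$, write $|\Lambda|=\Lambda(r_+)-\Lambda(r_-)$.

**Lemma 6.** *Let $\nu$ be a random finite signed measure on $\mathbb R$. Let $\sigma$ be a random finite positive measure such that $\nu+\sigma\ge0$. Assume that:*

*(i) $\|\int g\,d\nu\|_2\le\varepsilon$ for every Borel function $g$ with $|g|\le1$;*

*(ii) $\|\sigma((s,t])\|_2\le\Lambda(t)-\Lambda(s)$ for $s<t$ in $I$, where $\Lambda:I\to\mathbb R$ is nondecreasing and right-continuous.*

*Then, for every $n\ge2$ and with an absolute constant $C$,*
$$
\Big\|\sup_{r\in I}|\nu((-\infty,r])|\Big\|_2\le C\varepsilon\log n+|\Lambda|/n .
$$

*Proof.* Let $l=\lceil2\log_2n\rceil$. Take the endpoints of $I$ together with the points
$$\inf\{r\in I:\Lambda(r)\ge\Lambda(r_-)+j2^{-l}|\Lambda|\},\qquad0<j<2^l .$$
After deleting repetitions, we obtain $r_-=r_0<\dots<r_N=r_+$ with $N\le2^l$ and $\Lambda(r_j-)-\Lambda(r_{j-1})\le2^{-l}|\Lambda|$. Put $O_j=(r_{j-1},r_j)$. By (ii) and monotone convergence,
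$$
\Big\|\max_j\sigma(O_j)\Big\|_2^2\le\sum_j\|\sigma(O_j)\|_2^2\le2^{-l}|\Lambda|^2\le|\Lambda|^2/n^2. \tag{9}
$$

Consider the ordered list of disjoint cells
$$(-\infty,r_0],\ O_1,\ \{r_1\},\ \dots,\ O_N,\ \{r_N\},$$
padded with empty cells to length $2^{l+2}$. Let $\nu^*$ be the maximum of $|\nu(A)|$ over the unions $A$ of initial segments of this list. Since $\nu\ge-\sigma$, for $r\in O_j$ we have
$$
\nu((-\infty,r_{j-1}])-\sigma(O_j)\le\nu((-\infty,r])\le\nu((-\infty,r_j))+\sigma(O_j).
$$
The supremum in the lemma is therefore at most $\nu^*+\max_j\sigma(O_j)$.

For $0\le q\le l+2$, group the cells into consecutive blocks of $2^q$ cells, and let $\mathcal A_q$ be the family of these blocks. Every initial segment is a disjoint union of blocks, with at most one from each family. Hence
$$
\nu^*\le\sum_{q=0}^{l+2}\Big(\sum_{A\in\mathcal A_q}\nu(A)^2\Big)^{1/2}.
$$
Let $(\epsilon_A)$ be independent uniform signs, independent of $\nu$. The blocks in $\mathcal A_q$ are disjoint, so $g=\sum_{A\in\mathcal A_q}\epsilon_A\mathbf 1_A$ satisfies $|g|\le1$. Applying (i) for each choice of signs gives
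$$
\mathbb E\sum_{A\in\mathcal A_q}\nu(A)^2=\mathbb E\Big(\sum_{A\in\mathcal A_q}\epsilon_A\,\nu(A)\Big)^2\le\varepsilon^2 .
$$
Thus $\|\nu^*\|_2\le(l+3)\varepsilon$. Together with (9), this proves the lemma. ∎

### 5.2. Lemmas for Theorem 1

We use two classical results.

*Breuer and Major (1983).* Suppose that $\sum_k\rho(k)^2<\infty$ and that $g\in L^2(\gamma_1)$ is orthogonal to $H_0$ and $H_1$. Then $n^{-1/2}\sum_{i\le n}g(X_i)$ converges in distribution to a centered Gaussian variable with variance $\sum_{k\in\mathbb Z}\mathbb E[g(X_1)g(X_{1+|k|})]$.

*Billingsley (1968), Theorem 12.3.* Continuous processes $Y_n$ on $[0,1]$ are tight in $C[0,1]$ if $(Y_n(0))$ is tight and $\|Y_n(t)-Y_n(s)\|_2\le|F(t)-F(s)|$ for some continuous nondecreasing function $F$.

**Lemma 7.** *Under the assumptions of Theorem 1, $\sqrt n\,W_n$ converges weakly in $C(I)$ to $W$.*

*Proof.* Since $D>1/2$, we have $\sum_k\rho(k)^2<\infty$. Since $m=2$, every linear combination $g$ of the functions $h_1(\cdot,r)-U(r)$, $r\in I$, is orthogonal to $H_0$ and $H_1$. The Breuer–Major theorem and the Cramér–Wold device give convergence of the finite-dimensional distributions, with covariance (5).

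The Hermite expansion of such a $g$ gives $|\mathbb E[g(X_i)g(X_j)]|\le\rho(i-j)^2\|g\|^2$. Hence, by (4),
$$
\|\sqrt n\,(W_n(t)-W_n(s))\|_2\le2\Big(\sum_{k\in\mathbb Z}\rho(k)^2\Big)^{1/2}|\Lambda(t)-\Lambda(s)| .
$$

It remains to check that $W_n$ has continuous paths. Cut $I$ into $N$ intervals, on each of which $\Lambda$ increases by $|\Lambda|/N$. By (4), the largest jump on $I$ of the nondecreasing function $h_1(X_i,\cdot)$ has second moment at most $N(|\Lambda|/N)^2$. As $N$ is arbitrary, this jump vanishes almost surely. Condition (4) also makes $U$ continuous on $I$.

Identifying $I$ with $[0,1]$ by an increasing homeomorphism, we obtain tightness from Billingsley's criterion. ∎

For a Borel set $A\subset\mathbb R$, write $f_A=\mathbf 1_{\{G\in A\}}$.

**Lemma 8.** *Under (4), $\ \|\sup_{r\in I}|R_n(r)|\|_2\le C\,\bar\rho_n(1)\log n$.*

*Proof.* We apply Lemma 6 to
$$
\nu(A)=\mu_n(f_A-Pf_A),\qquad\sigma(A)=\frac2n\sum_{i=1}^n\int f_A(X_i,y)\,\gamma_1(dy).
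$$
We have $\nu((-\infty,r])=R_n(r)$ and $(\nu+\sigma)(A)=\mu_nf_A+\int f_A\,d\gamma_2\ge0$.

Since $\int g\,d\nu=\mu_n(f-Pf)$ with $f=g\circ G$, Lemma 5(b) gives condition (i) with $\varepsilon=C\bar\rho_n(1)$. By (4) and the triangle inequality, condition (ii) holds with the function $2\Lambda$. Finally, $1/n\le\bar\rho_n(1)$. ∎

### 5.3. Lemmas for Theorem 2

Set
$$S_{1,n}=\frac1n\sum_{i=1}^nX_i,\qquad S_{2,n}=\frac1n\sum_{i=1}^n(X_i^2-1).$$
The normalizing factor in Theorem 2 is $\rho(n)^{-m/2}$. We take $n$ large enough that $\rho(n)>0$.

**Lemma 9.** *For $0<D<1$, $\ \rho(n)^{-1/2}S_{1,n}\xrightarrow{d}k(D)^{-1/2}Z_{1,D}(1)$. For $D<1/2$,*
$$
\big(\rho(n)^{-1/2}S_{1,n},\ \rho(n)^{-1}S_{2,n}\big)\xrightarrow{d}\big(k(D)^{-1/2}Z_{1,D}(1),\ k(D)^{-1}Z_{2,D}(1)\big).
$$

*Proof.* On $[0,1]^2$, define
$$
K_n(u,v)=\frac{\rho(\lceil nu\rceil-\lceil nv\rceil)}{\rho(n)},\qquad K(u,v)=|u-v|^{-D}.
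$$
By the uniform convergence theorem for regularly varying functions, $K_n\to K$ off the diagonal. By Karamata's theorem, $\iint K_n(u,v)^q\to\iint K(u,v)^q$ for $q\in\{1,2\}$ with $qD<1$. For both theorems, see Section 1.5 of Bingham, Goldie and Teugels (1987).

Put $t(x,u)=k(D)^{-1/2}(u-x)_+^{-(D+1)/2}$. The Beta integral gives
$$
\int_{\mathbb R}t(x,u)\,t(x,v)\,dx=K(u,v). \tag{10}
$$
The first claim follows, since it concerns centered Gaussian variables with variances $\iint K_n$ and $\iint K$.

Now let $D<1/2$. Almost everywhere convergence and convergence of the norms give $K_n\to K$ in $L^2([0,1]^2)$. In other words, the corresponding operators on $L^2[0,1]$ converge in the Hilbert–Schmidt norm $\|\cdot\|_{HS}$.

Let $Q$ be any positive semidefinite Hilbert–Schmidt operator on $L^2[0,1]$, with nonzero eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\phi_j$. With independent standard Gaussian variables $\zeta_j$, define
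$$
V(Q)=\Big(\sum_j\sqrt{\lambda_j}\,\langle1,\phi_j\rangle\,\zeta_j,\ \ \sum_j\lambda_j(\zeta_j^2-1)\Big).
$$
For $2|b|\,\|Q\|_{HS}<1$, integrating in each $\zeta_j$ gives
$$
\log\mathbb Ee^{aV_1(Q)+bV_2(Q)}=\frac{a^2}2\sum_{p\ge1}(2b)^{p-1}\langle1,Q^p1\rangle+\sum_{p\ge2}\frac{(2b)^p}{2p}\operatorname{tr}Q^p .
$$
The quantities $\langle1,Q^p1\rangle$ and $\operatorname{tr}Q^p$ appearing here are continuous in $Q$ and bounded by $\|Q\|_{HS}^p$. So the moment generating functions converge near the origin, and $V(K_n)\xrightarrow{d}V(K)$. It remains to identify these two laws.

The Gaussian step function $\chi(u)=\rho(n)^{-1/2}X_{\lceil nu\rceil}$ has covariance $K_n$. Expanding it in the eigenfunctions of $K_n$ shows that
$$
\big(\rho(n)^{-1/2}S_{1,n},\ \rho(n)^{-1}S_{2,n}\big)=\Big(\int_0^1\chi,\ \int_0^1\chi^2-\operatorname{tr}K_n\Big)
$$
has the law of $V(K_n)$.

By (10), the kernel $t$ defines a bounded operator $T:L^2[0,1]\to L^2(\mathbb R)$ with $T^*T=K$. Take $Q=K$. The functions $g_j=\lambda_j^{-1/2}T\phi_j$ are orthonormal, and
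$$T1=\sum_j\sqrt{\lambda_j}\langle1,\phi_j\rangle g_j,\qquad TT^*=\sum_j\lambda_j\,g_j\otimes g_j .$$
By definition, $k(D)^{-1/2}Z_{1,D}(1)$ is the Wiener integral of $T1$, and $k(D)^{-1}Z_{2,D}(1)$ is the double Wiener–Itô integral of the kernel of $TT^*$. With $\zeta_j=\int g_j\,dB$, the double integral of $g_j\otimes g_j$ is $\zeta_j^2-1$. So this pair equals $V(K)$. ∎

**Lemma 10.** *For every symmetric Borel function $G$, $\ \|\sup_{r\in I}|\widetilde R_n(r)|\|_2\le C\,\bar\rho_n(m+1)^{1/2}\log n$.*

*Proof.* For bounded $f$ we have $\mu_nP_mf=\int fw_n\,d\gamma_2$, where $w_n$ is the random polynomial
$$
w_n=\sum_{p+q\le m}\frac{\mu_n(H_p\otimes H_q)}{p!\,q!}\,H_p\otimes H_q .
$$
Since $\|H_p(X_i)H_q(X_j)\|_2\le C$ for $p+q\le m$, we have $\|w_n(x,y)\|_2\le C(1+|x|+|y|)^m$. We apply Lemma 6 to
$$
\nu(A)=\mu_n(f_A-P_mf_A),\qquad\sigma(A)=\int f_A\,|w_n|\,d\gamma_2 .
$$
We have $\nu((-\infty,r])=\widetilde R_n(r)$ and $\nu+\sigma\ge0$.

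Lemma 5(a), applied to $f=g\circ G$, gives condition (i) with $\varepsilon=C\bar\rho_n(m+1)^{1/2}$. By Minkowski's integral inequality, condition (ii) holds with
$$
\Lambda(r)=C\int h(x,y,r)\,(1+|x|+|y|)^m\,\gamma_2(dx,dy).
$$
This function is bounded, nondecreasing and right-continuous. Finally, $1/n\le\bar\rho_n(m+1)^{1/2}$. ∎

### 5.4. Proof of Theorem 2

We use the decomposition (2). Since $mD<\min((m+1)D,1)$, Lemma 10 and (3) show that $\rho(n)^{-m/2}\sup_I|\widetilde R_n|\to0$ in probability.

For $r\in I$, only the terms with $p+q=m$ remain in $\widetilde W_n(r)$. If $m=1$, then
$$\widetilde W_n(r)=2\alpha_{1,0}(r)\,S_{1,n}.$$
If $m=2$, then
$$
\widetilde W_n(r)=\alpha_{1,1}(r)\Big(\frac n{n-1}S_{1,n}^2-\frac{1+S_{2,n}}{n-1}\Big)+\alpha_{2,0}(r)\,S_{2,n},
$$
where $(1+S_{2,n})/(n-1)=O_P(1/n)=o_P(\rho(n))$.

In both cases $\rho(n)^{-m/2}\widetilde W_n$ is a linear combination of at most two fixed elements of $\mathcal D(I)$. Its random coefficients converge jointly in distribution by Lemma 9. The continuous mapping theorem gives the stated limits, and Slutsky's lemma completes the proof. ∎

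## References

Bai, S. and Taqqu, M. S. (2013). Multivariate limit theorems in the context of long-range dependence. *J. Time Series Anal.* **34**, 717–743.

Bardet, J.-M. and Surgailis, D. (2013). Moment bounds and central limit theorems for Gaussian subordinated arrays. *J. Multivariate Anal.* **114**, 457–473.

Billingsley, P. (1968). *Convergence of Probability Measures.* Wiley.

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge University Press.

Borovkova, S., Burton, R. and Dehling, H. (2001). Limit theorems for functionals of mixing processes with applications to $U$-statistics and dimension estimation. *Trans. Amer. Math. Soc.* **353**, 4261–4318.

Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* **13**, 425–441.

Dehling, H., Rooch, A. and Wendler, M. (2017). Two-sample $U$-statistic processes for long-range dependent data. *Statistics* **51**, 84–104.

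Dehling, H. and Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. *Ann. Statist.* **17**, 1767–1783.

Dehling, H. and Taqqu, M. S. (1991). Bivariate symmetric statistics of long-range dependent observations. *J. Statist. Plann. Inference* **28**, 153–165.

Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* **50**, 27–52.

Erdős, P. and Turán, P. (1948). On a problem in the theory of uniform distribution I. *Indag. Math.* **10**, 370–378.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19**, 293–325.

Hsing, T. and Wu, W. B. (2004). On weighted $U$-statistics for stationary processes. *Ann. Probab.* **32**, 1600–1631.

Kashin, B. S. and Saakyan, A. A. (1989). *Orthogonal Series.* American Mathematical Society.

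[LBMTR] Lévy-Leduc, C., Boistard, H., Moulines, E., Taqqu, M. S. and Reisen, V. A. (2011). Asymptotic properties of $U$-processes under long-range dependence. *Ann. Statist.* **39**, 1399–1426. arXiv:0912.4688.

Lévy-Leduc, C. and Taqqu, M. S. (2014). Hermite ranks and $U$-statistics. *Metrika* **77**, 105–136.

Rosenblatt, M. (1961). Independence and dependence. *Proc. Fourth Berkeley Symp. Math. Statist. Probab.* **2**, 431–443.

Soulier, P. (2001). Moment bounds and central limit theorem for functions of Gaussian vectors. *Statist. Probab. Lett.* **54**, 193–203.

Taqqu, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* **31**, 287–302.

Taqqu, M. S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. *Z. Wahrsch. Verw. Gebiete* **40**, 203–238.

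van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.
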